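\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newenvironment{proof}{\par\smallskip\noindent{\it Proof: }}{\hfill$\square$\par\smallskip}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sf}{\operatorname{sf}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title{Zero modes of Berger spheres and inhomogeneous compact solutions of topologically massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Riemannian field equations of topologically massive gravity are studied on closed three-manifolds. All zero modes of the Berger solutions are found, and the spectral flow of the linearized equations is computed. Solutions which are not locally homogeneous are shown to exist on every spherical space form, for both signs of the cosmological constant, and on every closed orientable hyperbolic manifold. On $S^3$ there are solutions without Killing fields, and the number of solutions at fixed couplings is unbounded.

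Pacs: 04.60.Kz, 02.40.Ky
\end{abstract}

\section{Introduction}

An Einstein metric in dimension three has constant curvature. Deser, Jackiw and Templeton \cite{DJT} gave three-dimensional gravity a local degree of freedom by adding the Chern-Simons invariant \cite{CS} to the Einstein-Hilbert action. The field equations of this theory, called topologically massive gravity (TMG), are
\begin{equation}\label{tmg}
E(g):=\Ric-\tfrac12Rg+\Lambda g-\mu^{-1}C=0 ,
\end{equation}
where $\Lambda$ is the cosmological constant, $\mu\neq0$ is a mass, and
\[
C_{ij}=\epsilon_i{}^{kl}\nabla_k\left(R_{lj}-\tfrac14Rg_{lj}\right)
\]
is the Cotton-York tensor. We consider Riemannian metrics on closed oriented manifolds and real $\mu$, so that (\ref{tmg}) describes the critical points of a real functional. This differs from the Wick rotation of the Lorentzian theory, where $\mu$ is imaginary and the real solutions are Einstein metrics, as in \cite{CLM}.

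Metrics of constant curvature solve (\ref{tmg}) for every $\mu$. Other homogeneous solutions, among them squashed spheres, go back to Vuorio \cite{V} and to Nutku and Baekler \cite{NB}. Chow, Pope and Sezgin \cite{CPS} catalogued the known solutions, mainly in Lorentzian signature, and local solutions with two commuting Killing fields were studied in \cite{EGJ}. All the closed Riemannian solutions that we know from the literature are locally homogeneous. This raises the classification question: {\it is every closed solution of (\ref{tmg}) locally homogeneous?} To our knowledge it has not been decided, even on $S^3$.

We show that the answer is negative on every spherical space form and on every closed orientable hyperbolic manifold. In particular, closed solutions need not have any Killing field.

The method is to follow a family of known solutions and to compute the spectral flow \cite{APS} of the linearized equations along it. For variational problems a nonzero spectral flow forces bifurcation \cite{MW,FPR}. Bettiol and Piccione \cite{BP} applied bifurcation theory to Berger-type spheres in the Yamabe problem. In our case the Hessian is of third order and strongly indefinite. Its kernel on the Berger spheres can nevertheless be found completely, and the answer resembles Hitchin's description of harmonic spinors on these spheres \cite{H}. A related linear analysis, for the Lorentzian warped anti-de Sitter solutions, is due to Anninos, Esole and Guica \cite{AEG}.

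In Section 2 we recall the action and the Berger solutions. Section 3 contains the bifurcation theorem and a lemma which bounds the symmetry of the new solutions. In Section 4 we determine the zero modes of the Berger spheres, and in Section 5 we construct the solutions which branch off from them. Section 6 deals with manifolds of constant curvature. The last Section lists what remains open. The first-order computations are collected in the Appendix.

\section{The action and its Berger solutions}

\subsection{The field equations}

Write $S=\Ric-\frac13Rg$. Since $C$ is trace-free, eq.\ (\ref{tmg}) is equivalent to
\begin{equation}\label{split}
R=6\Lambda,\qquad C=\mu S .
\end{equation}
When $R$ is constant we have $\dv S=0$ and $C=\curl S$, where $(\curl T)_{ij}=\epsilon_i{}^{kl}\nabla_kT_{lj}$. Reversing the orientation changes the sign of $\mu$.

The one-form $h\mapsto\int\langle C,h\rangle\,dv_g$ on the space of metrics is the differential of a constant multiple $W$ of the Chern-Simons functional \cite{CS,DJT}. Hence
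\[
I(g)=-\int(R-2\Lambda)\,dv_g-\mu^{-1}W(g)
\]
satisfies $dI_g(h)=\int\langle E(g),h\rangle\,dv_g$. For every metric $\dv E(g)=0$.

A prime denotes linearization in the metric at fixed couplings, and $\Delta=\dv\operatorname{grad}$. A symmetric tensor is called TT if it is trace-free and divergence-free. We use York's decomposition \cite{Y}: every symmetric tensor is the $L^2$-orthogonal sum of a TT tensor and a tensor $fg+\Lie_Xg$.

\subsection{Berger spheres}

Let $\sigma_1,\sigma_2,\sigma_3$ be a positively oriented left-invariant coframe on $S^3=SU(2)$, with $d\sigma_1=2\sigma_2\wedge\sigma_3$ and cyclic permutations. The Berger metrics are
\[
g_\la=\sigma_1^2+\sigma_2^2+\eta^2,\qquad\eta=\la\sigma_3,\qquad\la>0 .
\]
Let $\xi$ be the unit field dual to $\eta$. We call $\xi^\perp$ horizontal and put $JX=\xi\times X$. Then $\nabla_X\xi=\la JX$ and
\begin{equation}\label{berger}
R=8-2\la^2,\qquad S=a(3\eta^2-g_\la),\qquad a=\tfrac43(\la^2-1),\qquad C=3\la S .
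\end{equation}
Thus $g_\la$ solves (\ref{tmg}) with
\begin{equation}\label{coupl}
\mu=3\la,\qquad\Lambda=\tfrac13(4-\la^2).
\end{equation}

We identify $S^3$ with the unit sphere in $\mathbb C^2$ so that the flow of $\la\xi$ is the Hopf action $z\mapsto e^{is}z$. The group $U(2)$ preserves every $g_\la$. For $\la\ne1$ the Killing algebra is $\mathfrak u(2)$.

Let $\la\neq1$. For a metric $g$ close to $g_\la$, the tensor $S$ still has a simple eigenvalue close to $2a$. We keep the letters $2a$, $\xi$, $\eta$ for this eigenvalue, its unit eigenvector and the dual form. Then
\begin{equation}\label{defB}
S=a(3\eta^2-g)+B ,
\end{equation}
where $B=B(g)$ is horizontal and trace-free. It vanishes on every Berger metric.

\section{Spectral flow and bifurcation}

Let $g_t$ be a smooth family of solutions on a closed manifold $M$, with couplings $(\mu_t,\Lambda_t)$ and actions $I_t$, for $t$ near $t_*$. Let $G$ be a compact group of orientation-preserving diffeomorphisms which preserves all $g_t$. Put $g_*=g_{t_*}$.

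\subsection{Reduction to finite dimensions}

Fix a Sobolev order $s\ge6$. Consider $G$-invariant pairs $v=(u,k)$ of class $H^s$, where $u$ is a function and $k$ is TT for $g_*$. We identify $v$ with the tensor $h=2ug_*+k$ and set
\[
g(t,v)=e^{2u}(g_t+k).
\]
Let $\Psi(t,v)$ be the gradient of $v\mapsto I_t(g(t,v))$ for the $L^2$ product of $g_*$. Its first component is a positive multiple of $\tr E=3\Lambda-R/2$ and lies in $H^{s-2}$. Its second component is TT and lies in $H^{s-3}$. The map $\Psi$ is smooth, and $\Psi(t,0)=0$. Put $L_t=D_v\Psi(t,0)$.

\begin{lemma}\label{slice}
If $(t,v)$ is close to $(t_*,0)$ and $\Psi(t,v)=0$, then $g(t,v)$ solves (\ref{tmg}). The operator $L_{t_*}$ is symmetric and Fredholm of index zero. Its kernel $N$ consists of the smooth invariant pairs with $E'(h)=0$.
\end{lemma}
\begin{proof}
Let $g=g(t,v)$. The tensor $E(g)$ is $G$-invariant. By averaging over $G$, the equation $\Psi=0$ shows that it is $L^2(g)$-orthogonal to all $fg$ and to all $e^{2u}k'$ with $k'$ TT for $g_*$. Being divergence-free, it is also orthogonal to all $\Lie_Xg$. The map
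\[
(f,k',X)\mapsto fg+e^{2u}k'+\Lie_Xg,\qquad H^{s-1}\times H^{s-1}\times H^s\to H^{s-1},
\]
is onto at $g=g_*$ by York's decomposition. It is therefore onto for nearby $g$, and $E(g)=0$.

The operator $L_{t_*}$ is a Hessian, hence symmetric. Up to a compact operator it is
\[
(u,k)\mapsto\left(4\Delta u,\;-\frac1{2\mu}\,\Pi\curl\nabla^*\nabla k\right),
\]
where $\Pi$ is the TT projection, a pseudodifferential operator of order zero. On the range of the symbol of $\Pi$ at a covector $\zeta$, the symbol of $\curl$ is self-adjoint with eigenvalues $\pm|\zeta|$. Extend the second component by $(1-\Pi)(1+\nabla^*\nabla)^{3/2}(1-\Pi)$ to all symmetric tensors. The result is elliptic and self-adjoint modulo lower order terms. This gives the Fredholm property, the index and the smoothness of the kernel. Finally $E'(h)$ is divergence-free, so $L_{t_*}v=0$ is equivalent to $E'(h)=0$ by York's decomposition.
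\end{proof}

These solutions are smooth in harmonic coordinates. Indeed $\Ric=S+2\Lambda g$ is then elliptic for $g$ \cite{DK}, and $\curl S=\mu S$, $\dv S=0$ is overdetermined elliptic for $S$.

By the implicit function theorem, for small $z\in N$ and $t$ near $t_*$ there is a unique small $w(t,z)\perp N$ such that $\Psi(t,z+w)\in N$. We have $w(t,0)=0$ and $D_zw(t_*,0)=0$. The small zeros of $\Psi(t,\cdot)$ correspond to the critical points of
\[
F_t(z)=I_t\big(g(t,z+w(t,z))\big),\qquad z\in N .
\]
Let $A_t$ be the Hessian of $F_t$ at $0$. If $L_t$ maps $N$ into itself, then $D_zw(t,0)=0$ and $A_t=L_t|_N$. This will be so in all our applications.

\subsection{The spectral flow}

\begin{defi}
Suppose that $A_t$ is invertible for $t\neq t_*$ close to $t_*$. The spectral flow $\Sf(t_*)$ is the Morse index of $A_{t_*-\ep}$ minus that of $A_{t_*+\ep}$, for small $\ep>0$.
\end{defi}

We use the following standard result \cite[Chapter 8]{MW}, \cite{FPR}. Let $F_t$, $t_1\le t\le t_2$, be a smooth family of functions with a critical point at $0\in\mathbb R^d$. Suppose that this point is nondegenerate for $t=t_1$ and $t=t_2$, with different Morse indices. Then every neighborhood of $[t_1,t_2]\times\{0\}$ contains a pair $(t,z)$ with $z\neq0$ and $dF_t(z)=0$.

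\begin{theorem}\label{bif}
If $\Sf(t_*)\ne0$, there are $t_i\to t_*$ and nonzero $v_i\to0$ such that $g_i=g(t_i,v_i)$ solves (\ref{tmg}) with couplings $(\mu_{t_i},\Lambda_{t_i})$. Moreover $v_i/\|v_i\|$ converges in $H^s$ to a nonzero $h\in N$.
\end{theorem}
\begin{proof}
Apply the quoted result on shrinking intervals around $t_*$, and then Lemma \ref{slice}. Since $w(t_i,z_i)=o(|z_i|)$ and $\dim N<\infty$, a subsequence has the last property.
\end{proof}

\subsection{Symmetries of the new solutions}

Let $T(g)$ denote either $S$ or, near a non-round Berger metric, the tensor $B$ from (\ref{defB}). Let $\widetilde M$ be the universal cover of $M$.

\begin{lemma}\label{sym}
Suppose that $T(g_t)=0$ for all $t$. Let $g_i=g(t_i,v_i)$, with $t_i\to t_*$, $v_i\to0$ and $v_i/\|v_i\|\to h$. Suppose that the Killing algebras of $(\widetilde M,g_i)$ all have dimension $d$. Then the Killing algebra of $(\widetilde M,g_*)$ has a subalgebra $\mathfrak k$ of dimension $d$ such that
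\[
\Lie_XT'(h)=0\qquad\mbox{for all }X\in\mathfrak k .
\]
It is invariant under the deck group and under the lifts of $G$.
\end{lemma}
\begin{proof}
A Killing field is recovered from its $1$-jet at a base point by a linear ordinary differential equation along curves. The coefficients of this equation involve only the connection and the curvature. After passing to a subsequence, the spaces of these $1$-jets converge in the Grassmannian. Since $g_i\to g_*$ in $C^4$, the corresponding fields converge in $C^2_{\rm loc}$. Their limits form a $d$-dimensional space $\mathfrak k$ of Killing fields of $g_*$, which is closed under brackets and has the stated invariance. Killing fields of $g_i$ preserve $T(g_i)$, and $T(g_i)/\|v_i\|\to T'(h)$ in $C^1$.
\end{proof}

The universal cover of a closed locally homogeneous manifold is homogeneous \cite{Si}. Thus $d\le2$ excludes local homogeneity.

\section{Zero modes over Berger spheres}

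Put $\omega=\sigma_1+i\sigma_2$. This form is $SU(2)$-invariant and has weight $2$ under the Hopf action, so $U(2)$ acts on it by the determinant. For $n\ge4$ let
\[
W_n=\{\re(\varphi\,\omega^2);\ \varphi\in\mathbb C[z_1,z_2]\mbox{ homogeneous of degree }n-4\}.
\]
This space has real dimension $2(n-3)$. Viewing tensors as endomorphisms, $h\mapsto Jh$ multiplies $\varphi$ by $-i$. For horizontal trace-free $h$ we have $\nabla_\xi h=\Lie_\xi h+2\la Jh$. Hence on $W_n$
\begin{equation}\label{xy}
\Lie_\xi h=-xJh,\qquad\nabla_\xi h=yJh,\qquad x=\frac n\la,\quad y=2\la-x .
\end{equation}

\begin{lemma}\label{rep}
The $U(2)$-module $W_n$ occurs exactly once among symmetric $2$-tensors, and it does not occur among functions or vector fields. A horizontal trace-free tensor is divergence-free for $g_\la$ if and only if its Fourier components under the Hopf action lie in the spaces $W_n$, $n\ge4$.
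\end{lemma}
\begin{proof}
Functions of $SU(2)$-spin $(n-4)/2$ have Hopf weights of modulus at most $n-4$. The weight $n-4$ is attained exactly by the holomorphic polynomials of that degree. Left-invariant $1$-forms have weights $0,\pm2$. This proves the first statement, and shows also that $\dv(\omega^2)=0$.

Every horizontal trace-free tensor is $\re(\varphi\omega^2)$ for a unique complex function $\varphi$. Its divergence is $\re((Z\varphi)\,\omega)$, where $Z$ is the left-invariant field dual to $\omega$. This field raises the Hopf weight by $2$. Its kernel is spanned by the highest weight vectors, which are the holomorphic polynomials.
\end{proof}

Define
\begin{equation}\label{pn}
p_n(\la)=n^2-6n\la^2+4\la^4+4\la^2 .
\end{equation}
By (\ref{berger}) and (\ref{xy}),
\begin{equation}\label{disp}
y(y+2\la)-3a=p_n(\la)/\la^2 .
\end{equation}
For $n\geq4$ the positive roots $\la_n^\pm$ of $p_n$ are simple, and
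\[
(\la_n^\pm)^2=\frac{3n-2\pm\sqrt{(n-2)(5n-2)}}4 .
\]
We have $\la_4^-=1$ and $\la_4^+=2$. For $n\ge5$ we have $\la_n^->1$ and $\la_n^+>2$.

\begin{prop}\label{eig}
Let $\la\neq1$ and $h\in W_n$. At $g_\la$, with the couplings (\ref{coupl}),
\[
E'(h)=-\frac{n\,p_n(\la)}{6\la^4}\,h,\qquad B'(h)=\frac{n(n-2\la^2)}{2\la^2}\,h .
\]
If $p_n(\la)=0$, the second coefficient is nonzero.
\end{prop}
\begin{proof}
We use the notation of the Appendix. By Lemma \ref{rep}, the variations of the functions $R,a,\theta,\tau$ and of the vector fields $\xi,A$ vanish, and $E'(h)$ lies in $W_n$. The variation of the shear is $\sigma=\frac12\Lie_\xi h=-\frac x2Jh$. Then (\ref{A5}) and (\ref{xy}) give $B'(h)=-\frac{xy}2h$, which is the second formula.

Insert these values in (\ref{A1}) and use $h(JX,Y)=-\langle JhX,Y\rangle$. We get
\[
(C-\mu S)'(h)=\frac x2\,\big(y(y+2\la)-3a\big)\,h .
\]
Since $R'(h)=0$, we have $E'(h)=-\mu^{-1}(C-\mu S)'(h)$. The first formula follows from (\ref{disp}). Finally, if $n=2\la^2$ then $p_n(\la)=4\la^2(1-\la^2)\neq0$.
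\end{proof}

\begin{theorem}\label{zero}
Let $\la\ne1$. The smooth solutions of $E'(h)=0$ at $g_\la$ form the space
\[
\{\Lie_Xg_\la\}\ \oplus\bigoplus_{n\ge4,\ p_n(\la)=0}W_n .
\]
\end{theorem}
\begin{proof}
These tensors are solutions, by diffeomorphism invariance and Proposition \ref{eig}. The sum is direct because the $W_n$ consist of TT tensors.

Conversely let $E'(h)=0$. Then $R'(h)=0$, and the right-hand sides of (\ref{A1})--(\ref{A3}) vanish. Write $\alpha$ for the variation of $a$. Write $A,\theta,\sigma,B$ for the variations of these quantities, all of which vanish on $g_\la$. We obtain that $\tau$ does not vary, and that
\begin{gather}
3a\theta=-\xi\alpha,\qquad3aA=2\nabla^H\alpha,\qquad\dv B=-\nabla^H\alpha,\label{lin1}\\
3a\sigma=\nabla_\xi B+2\la JB ,\label{lin2}
\end{gather}
where $\nabla^H$ is the horizontal gradient.

{\it The scalar part.} By (\ref{A4}) and (\ref{lin1}), $2\alpha=\dv A-2\xi\theta=\frac2{3a}\Delta\alpha$. Thus
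\[
\Delta\alpha=4(\la^2-1)\alpha .
\]
For $\la>1$ this forces $\alpha=0$. The eigenvalues of $-\Delta$ are $l(l+2)+m^2(\la^{-2}-1)$, with $|m|\le l$ and $m\equiv l$ mod $2$. For $\la<1$ the positive ones are therefore $2+\la^{-2}$ and numbers which are at least $8$. None of them equals $4(1-\la^2)$, since $\la^{-2}+4\la^2\ge4$. So again $\alpha=0$.

{\it The tensor part.} Now (\ref{lin1}) gives $A=\theta=0$ and $\dv B=0$. By Lemma \ref{rep}, the Fourier components $B_n$ of $B$ lie in $W_n$. Combining (\ref{lin2}), (\ref{A5}) and (\ref{xy}), we find
\[
3aB_n=y(y+2\la)B_n .
\]
By (\ref{disp}), $B_n=0$ unless $p_n(\la)=0$. By Proposition \ref{eig} we can subtract from $h$ elements of the corresponding $W_n$ so that $B=0$. Then $\sigma=0$ as well.

{\it The remaining part is a Lie derivative.} We work with $g_\la+\ep h$ modulo $\ep^2$. Choose an orthonormal coframe $e^1,e^2,\eta$ which deforms the left-invariant one, and put $\Omega=e^1+ie^2$. Since $A=\theta=\sigma=0$ and $\tau=\la$, there is a real $1$-form $\rho$ with
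\[
d\eta=2\la\,e^1\wedge e^2,\qquad d\Omega=i\rho\wedge\Omega .
\]
From $d^2\Omega=0$ we get $d\rho=K\,e^1\wedge e^2$ for a function $K$. The structure equations give $R=2K-2\la^2$, so $K=4$. Hence $\rho-2\eta/\la$ is closed. It vanishes at $\ep=0$, so it equals $\ep\,df$. After replacing $\Omega$ by $e^{-i\ep f}\Omega$, the forms $e^1,e^2,\eta/\la$ satisfy the Maurer-Cartan equations of $SU(2)$.

Regard them as an $\mathfrak{su}(2)$-valued form $\vartheta+\ep\dot\vartheta$. Then $\dot\vartheta$ is closed for the flat connection $d+[\vartheta,\cdot\,]$. As $S^3$ is simply connected, $\dot\vartheta=dU+[\vartheta,U]$ for some $U$. The right-hand side is $\Lie_X\vartheta$, where $\vartheta(X)=U$. Therefore $h=\Lie_Xg_\la$.
\end{proof}

\begin{cor}\label{flow}
Let $\la_*\ne1$ and let $G\subset U(2)$ be compact. For the Berger family, $N$ is the sum of the fixed spaces $W_n^G$ with $p_n(\la_*)=0$. There are at most two such $n$. The space $W_n^G$ contributes $\dim W_n^G$ to $\Sf(\la_*)$ if $\la_*=\la_n^-$, and $-\dim W_n^G$ if $\la_*=\la_n^+$.
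\end{cor}
\begin{proof}
If $\Lie_Xg_*=2ug_*+k$ with $k$ TT, then $k=0$ and $X$ is conformal. The metric $|C|^{2/3}g_*$ is conformally invariant, and $|C|$ is a nonzero constant. So $X$ is a Killing field and $u=0$. Theorem \ref{zero} now gives $N$.

The horizontal part of $g_\la$ does not depend on $\la$. By Proposition \ref{eig}, $L_\la$ therefore acts on $W_n^G$ as a positive multiple of $-p_n(\la)$.
\end{proof}

\section{Inhomogeneous solutions near Berger spheres}

\begin{theorem}\label{main}
Let $\Gamma\subset U(2)$ be finite, let $n\ge5$ satisfy $W_n^\Gamma\ne0$, and let $\la_*=\la_n^+$ or $\la_n^-$. Then there are $\la_i\to\la_*$ and $\Gamma$-invariant metrics $g_i\to g_{\la_*}$ on $S^3$ which solve (\ref{tmg}) with
\[
\mu=3\la_i,\qquad\Lambda=\tfrac13(4-\la_i^2).
\]
The Killing algebra of $g_i$ has dimension at most one. It is zero if $\Gamma$ acts irreducibly on $\mathfrak{su}(2)$.
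\end{theorem}
\begin{proof}
We may assume that $n$ is the largest integer with $p_n(\la_*)=0$ and $W_n^\Gamma\neq0$. Let $G$ be generated by $\Gamma$ and the subgroup $\mathbb Z_n$ of the Hopf circle. This subgroup acts trivially on $W_n$ and has no nonzero fixed vector in $W_{n'}$ for $n'<n$. By Corollary \ref{flow}, $N=W_n^\Gamma$ and $\Sf(\la_*)\neq0$. Theorem \ref{bif} gives the solutions $g_i$ and a nonzero $h\in W_n$.

Pass to a subsequence and apply Lemma \ref{sym} with $T=B$. By Proposition \ref{eig}, the subalgebra $\mathfrak k\subset\mathfrak u(2)$ annihilates $h$. It cannot contain the center, because $h$ has Hopf weight $n$. It cannot contain $\mathfrak{su}(2)$, because $h$ has spin $(n-4)/2>0$. Every subalgebra of $\mathfrak u(2)$ of dimension at least two contains one of these, so $\dim\mathfrak k\le1$.

If $\Gamma$ acts irreducibly on $\mathfrak{su}(2)$, the center is the only $\Gamma$-invariant line in $\mathfrak u(2)$. Then $\mathfrak k=0$.
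\end{proof}

\begin{cor}\label{neg}
Every spherical space form carries solutions of (\ref{tmg}) with $\Lambda<0$ which are not locally homogeneous. On $S^3$ there are such solutions with finite isometry group.
\end{cor}
\begin{proof}
Up to orientation, a spherical space form is $S^3/\Gamma$ with $\Gamma\subset U(2)$ \cite{Sc}. Every irreducible representation of $\Gamma$ occurs in infinitely many degrees of $\mathbb C[z_1,z_2]$. Hence $W_n^\Gamma\ne0$ for infinitely many $n$. Apply Theorem \ref{main} at $\la_n^+>2$. For the last statement take the binary icosahedral group and keep the metrics on $S^3$.
\end{proof}

The zero modes have growing multiplicity. This produces many solutions with the same couplings.

\begin{cor}\label{many}
For every $m$ there are $\mu$ and $\Lambda<0$ for which (\ref{tmg}) has at least $m$ pairwise non-isometric inhomogeneous solutions on $S^3$.
\end{cor}
\begin{proof}
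Take $n>20$ and $\la_*=\la_n^-$. Since $p_n(2)=(n-4)(n-20)>0$ and $p_n(\sqrt{n/3})<0$, we have $4<\la_*^2<n/3$. The other root $6\la_*^2-n$ of (\ref{pn}), viewed as a polynomial in $n$, is thus smaller than $n$.

For $2\le j\le n/2$ let
\[
G_j=\{\operatorname{diag}(e^{i\beta},e^{i\gamma});\ j\beta+(n-j)\gamma\in2\pi\mathbb Z\}.
\]
This group contains $\mathbb Z_n$. By Corollary \ref{flow}, its space $N$ is the plane
\[
\{\re(c\,z_1^{j-2}z_2^{n-j-2}\omega^2);\ c\in\mathbb C\}.
\]
The diagonal torus rotates this plane, so $F_\la$ depends only on $r=|c|$. The function $r^{-1}\partial_rF_\la$ is smooth. At $r=0$ it has a simple zero at $\la=\la_*$. The implicit function theorem gives a curve $\la=\ell_j(r)$, $0\le r<r_0$, of critical points, with $\ell_j(0)=\la_*$.

For small $r_0$ and $r>0$, the argument of Theorem \ref{main} shows that the corresponding solution has at most one Killing field. So the identity component of its isometry group is that of $G_j$. This circle has isotropy groups of orders $j/d$ and $(n-j)/d$ along the two coordinate circles, where $d=\gcd(j,n)$, and it acts freely elsewhere. These orders determine $j$. Solutions on different curves are therefore not isometric.

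Suppose that some $\ell_j$ is constant. Along that curve $\sup|B|$ is continuous, vanishes at $r=0$ and is positive for small $r>0$. We then have infinitely many solutions at $\la_*$. Otherwise the image of each $\ell_j$ contains a one-sided neighborhood of $\la_*$. At least half of the $\lfloor n/2\rfloor-1$ curves share a side, and they all pass through a common value $\la>2$. It remains to take $n$ large.
\end{proof}

\section{Manifolds of constant curvature}

Let $(M,g_*)$ be closed and oriented, of constant curvature $\kappa=\pm1$. On TT tensors, $\curl$ is symmetric, takes TT values and satisfies $\curl^2=\nabla^*\nabla+3\kappa$. So it has infinitely many real eigenvalues, each of finite multiplicity.

On the unit $S^3$ the eigenvalues are $\pm(2j+3)$, for $j=0,\frac12,1,\dots$. The eigenspaces are the modules of $\mathfrak{so}(4)=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ with spins $(j,j+2)$ and $(j+2,j)$, see \cite{LTZ}.

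\begin{theorem}\label{const}
Let $\mu_*\neq0$ be an eigenvalue of $\curl$ on the TT tensors of $M$. If $\kappa=1$, assume that $M\ne S^3$ and $|\mu_*|>3$. Then there are $\mu_i\to\mu_*$ and solutions $g_i\to g_*$ of (\ref{tmg}), with couplings $\mu_i$ and $\Lambda=\kappa$, which are not locally homogeneous. If $\kappa=-1$, their universal covers have no nonzero Killing field.
\end{theorem}
\begin{proof}
Take the constant family $g_t=g_*$, with $\mu_t=t$ and $G$ trivial. For a TT tensor $k$ we have $R'(k)=0$ and
\[
S'(k)=\tfrac12(\curl^2-\kappa)k,\qquad C'(k)=\curl S'(k).
\]
For $h=2ug_*$ we have $R'(h)=-4(\Delta+3\kappa)u$ and $C'(h)=0$. Also $S'(h)$ is minus the trace-free Hessian of $u$, which is orthogonal to the TT tensors. Hence $L_t$ is block diagonal, with blocks
\[
4(\Delta+3\kappa),\qquad\frac1{2t}(t-\curl)(\curl^2-\kappa).
\]
The first block is invertible. This is clear for $\kappa=-1$. For $\kappa=1$ its kernel consists of linear functions on $\mathbb R^4$ invariant under the deck group, and there are none because this group is nontrivial and acts freely. The operator $\curl^2-\kappa$ is positive in both cases. So $N$ is the $\mu_*$-eigenspace of $\curl$, and $\Sf(\mu_*)=\pm\dim N\ne0$.

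Apply Theorem \ref{bif}, and then Lemma \ref{sym} with $T=S$. The algebra $\mathfrak k$ annihilates the lift of a nonzero $h\in N$.

Let $\kappa=-1$. Then $\mathfrak k$ is a subspace of the simple algebra $\mathfrak{so}(3,1)$ which is invariant under a lattice. By Borel's density theorem \cite{Bo} it is an ideal. No nonzero trace-free symmetric tensor is invariant under the whole algebra, so $\mathfrak k=0$.

Let $\kappa=1$. A subalgebra of $\mathfrak{so}(4)$ of dimension at least three contains one of the two factors or a diagonal $\mathfrak{su}(2)$. None of these has an invariant vector in the modules $(j,j+2)$, $(j+2,j)$ with $j>0$. So $\dim\mathfrak k\le2$.
\end{proof}

Lifting from $\mathbb RP^3$ gives inhomogeneous solutions with $\Lambda>0$ on $S^3$ as well. Together with Corollary \ref{neg}, this proves the following.

\begin{cor}
Every spherical space form carries solutions of (\ref{tmg}) which are not locally homogeneous, both with $\Lambda>0$ and with $\Lambda<0$. Every closed orientable hyperbolic three-manifold carries such solutions with $\Lambda<0$.
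\end{cor}

\section{Concluding remarks}

Closed solutions of TMG cannot be classified by homogeneous models. The failure already occurs on $S^3$, where the non-round Berger solutions are infinitesimally rigid except at the explicit values $\la_n^\pm$.

Our existence results are local. They give solutions for couplings close to the degenerate values. They do not say on which side of these values the solutions lie, nor how far the branches extend. We also do not know whether every closed orientable three-manifold carries a solution for some couplings.

\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A\\ The field equations to first order near a Berger metric}

Let $\la\ne1$ and $\mu=3\la$. Let $g=g_\la+\ep h$, with $R'(h)=0$. We compute with the metric $g$, modulo $\ep^2$, and use the decomposition (\ref{defB}). For horizontal $X$ write
\[
\nabla_\xi\xi=A,\qquad\nabla_X\xi=\Phi X,\qquad\Phi=\theta+\tau J+\sigma ,
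\]
where the shear $\sigma$ is symmetric and trace-free. The quantities $A$, $\theta$, $\sigma$, $B$, $da$ and $\tau-\la$ are $O(\ep)$. Both $\sigma$ and $B$ anticommute with $J$.

Differentiating (\ref{defB}) gives, for horizontal $X,Y,V$,
\begin{align*}
(\nabla_\xi S)(X,Y)&=-(\xi a)\langle X,Y\rangle+(\nabla_\xi B)(X,Y),\\
(\nabla_XS)(\xi,Y)&=\langle(3a-B)\Phi X,Y\rangle,\\
(\nabla_\xi S)(X,\xi)&=3a\langle A,X\rangle,\qquad(\nabla_XS)(\xi,\xi)=2Xa,\\
(\nabla_XS)(Y,V)&=-(Xa)\langle Y,V\rangle+(\nabla_XB)(Y,V).
\end{align*}
Since $R$ is constant to this order,
\[
C(U_1\times U_2,\cdot)=(\nabla_{U_1}S)(U_2,\cdot)-(\nabla_{U_2}S)(U_1,\cdot)
\]
for all vectors $U_1,U_2$. Hence $Q=C-\mu S$ satisfies
\begin{align}
Q(JX,Y)&=\big\langle\big[-(\xi a+3a\theta)-a(3\tau-\mu)J\notag\\
&\qquad\quad+\nabla_\xi B+2\la JB-3a\sigma\big]X,Y\big\rangle,\label{A1}\\
Q(JX,\xi)&=\langle3aA-2\nabla a,X\rangle,\label{A2}\\
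Q(\xi,JX)&=-\langle\nabla a+\dv B,X\rangle .\label{A3}
\end{align}
In (\ref{A1}) the multiple of the identity, the multiple of $J$ and the symmetric trace-free part are independent.

Any unit vector field satisfies the Riccati equation
\[
R(\cdot,\xi)\xi=\nabla A-\nabla_\xi(\nabla\xi)-(\nabla\xi)^2 .
\]
Taking its trace gives
\begin{equation}\label{A4}
2a+\tfrac13R=\dv A-2\xi\theta+2\tau^2 .
\end{equation}
In dimension three, the trace-free part of $R(\cdot,\xi)\xi$ on the horizontal plane is $B$. If $A=\theta=0$ and $\tau=\la$, then $\nabla_\xi J=0$ and $\Phi^2=-\la^2$. In that case the Riccati equation gives
\begin{equation}\label{A5}
B=-\nabla_\xi\sigma .
\end{equation}

\begin{thebibliography}{99}
\bibitem{AEG} D. Anninos, M. Esole and M. Guica, {\it Stability of warped AdS$_3$ vacua of topologically massive gravity}, JHEP {\bf 10} (2009), 083.
\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, {\it Spectral asymmetry and Riemannian geometry III}, Math. Proc. Cambridge Philos. Soc. {\bf 79} (1976), 71--99.
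\bibitem{BP} R. G. Bettiol and P. Piccione, {\it Bifurcation and local rigidity of homogeneous solutions to the Yamabe problem on spheres}, Calc. Var. Partial Differential Equations {\bf 47} (2013), 789--807.
\bibitem{Bo} A. Borel, {\it Density properties for certain subgroups of semi-simple groups without compact components}, Ann. of Math. {\bf 72} (1960), 179--188.
\bibitem{CLM} A. Castro, N. Lashkari and A. Maloney, {\it Quantum topologically massive gravity in de Sitter space}, JHEP {\bf 08} (2011), 040.
\bibitem{CS} S.-S. Chern and J. Simons, {\it Characteristic forms and geometric invariants}, Ann. of Math. {\bf 99} (1974), 48--69.
\bibitem{CPS} D. D. K. Chow, C. N. Pope and E. Sezgin, {\it Classification of solutions in topologically massive gravity}, Class. Quantum Grav. {\bf 27} (2010), 105001.
\bibitem{DJT} S. Deser, R. Jackiw and S. Templeton, {\it Topologically massive gauge theories}, Ann. Physics {\bf 140} (1982), 372--411.
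\bibitem{DK} D. DeTurck and J. Kazdan, {\it Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. {\bf 14} (1981), 249--260.
\bibitem{EGJ} S. Ertl, D. Grumiller and N. Johansson, {\it All stationary axisymmetric local solutions of topologically massive gravity}, Class. Quantum Grav. {\bf 27} (2010), 225021.
\bibitem{FPR} P. M. Fitzpatrick, J. Pejsachowicz and L. Recht, {\it Spectral flow and bifurcation of critical points of strongly-indefinite functionals I}, J. Funct. Anal. {\bf 162} (1999), 52--95.
\bibitem{H} N. Hitchin, {\it Harmonic spinors}, Adv. Math. {\bf 14} (1974), 1--55.
\bibitem{LTZ} L. Lindblom, N. W. Taylor and F. Zhang, {\it Scalar, vector and tensor harmonics on the three-sphere}, Gen. Relativity Gravitation {\bf 49} (2017), 139.
\bibitem{MW} J. Mawhin and M. Willem, {\it Critical point theory and Hamiltonian systems}, Springer, New York, 1989.
\bibitem{NB} Y. Nutku and P. Baekler, {\it Homogeneous, anisotropic three-manifolds of topologically massive gravity}, Ann. Physics {\bf 195} (1989), 16--24.
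\bibitem{Sc} P. Scott, {\it The geometries of 3-manifolds}, Bull. London Math. Soc. {\bf 15} (1983), 401--487.
\bibitem{Si} I. M. Singer, {\it Infinitesimally homogeneous spaces}, Comm. Pure Appl. Math. {\bf 13} (1960), 685--697.
\bibitem{V} I. Vuorio, {\it Topologically massive planar universe}, Phys. Lett. B {\bf 163} (1985), 91--95.
\bibitem{Y} J. W. York, {\it Conformally invariant orthogonal decomposition of symmetric tensors on Riemannian manifolds and the initial-value problem of general relativity}, J. Math. Phys. {\bf 14} (1973), 456--464.
\end{thebibliography}

\end{document}
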